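\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\title[An elementary proof of Huber's theorem]{An elementary proof of Huber's theorem for conformal metrics with Ricci curvature in $L^{\frac n2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Li that a domain carrying a complete conformal metric with Ricci curvature in $L^{\frac n2}$ has discrete complement. The proof averages an ordinary differential inequality over a family of spirals, and uses neither elliptic estimates nor blow-up analysis.
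\end{abstract}
\maketitle

\section{Introduction}

Huber \cite{Hu} showed that integrability of the negative part of the Gauss curvature forces a complete surface to have the conformal type of a finitely punctured closed surface. In dimension $n\geq3$, the flat manifold $\mathbb{T}^{n-1}\times\R$ shows that smallness of curvature alone has no such consequence. One therefore usually starts with a complete conformal metric on a domain $\Om$ in a given manifold $(M,g_0)$, and asks how large $M\setminus\Om$ can be.

For domains in the sphere, finiteness of the complement was obtained by Chang, Qing and Yang \cite{CQY} from the $Q$-curvature equation in dimension four, and by Ma and Qing \cite{MQ} from the $n$-Laplace equation. The scale invariant condition $Ric_g\in L^{\frac n2}$ was studied by Carron and Herzlich \cite{CH}, who proved the following result, among others.

\begin{thm}[Carron--Herzlich]
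Let $g$ be a complete conformal metric on a domain $\Om$ in a closed Riemannian manifold $(M^n,g_0)$, $n\geq3$. If $Ric_g\in L^{\frac n2}(\Om,g)$, and the $g$-balls of radius $r$ about some point have volume $O(r^n\log^{n-1}r)$, then $M\setminus\Om$ is finite.
\end{thm}

Carron \cite{Ca} replaced the volume bound by a second integral condition on the Ricci curvature. Chen and Li \cite[Theorem 1.4]{CL} then showed that no extra hypothesis is needed.

\begin{thm}[Chen--Li]\label{main}
Let $(M^n,g_0)$ be a Riemannian manifold, $n\geq3$. If a domain $\Om\subset M$ carries a complete metric $g$, conformal to $g_0$, with
\[
\int_\Om|Ric_g|^{\frac n2}\,dV_g<\infty,
\]
then $M\setminus\Om$ is discrete. When $M$ is closed, $M\setminus\Om$ is therefore finite.
\end{thm}

Related later work includes that of Laurain and Martino \cite{LM} in dimensions two and four, and that of Tang \cite{Ta}, who proves a converse for closed $M$ when $R_g\in L^{\frac n2}$. Both papers quote Theorem \ref{main} from \cite{CL}, and we know of no other proof of it.

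The proof in \cite{CL} is a blow-up argument. It combines $\ep$-regularity for the scalar curvature equation, weak convergence of Ricci tensors, a classification of the limits by Liouville's theorem, a decay lemma for the lengths of dyadic segments, and a case analysis which finds two suitable cones in $\Om$. The aim of this paper is to prove Theorem \ref{main} without any of these tools. We need only the conformal transformation law of the Ricci tensor, H\"older's inequality and Fubini's theorem.

The method is as follows. Write $g=e^{2\phi}g_0$. Along a curve which bends slowly, $\phi$ satisfies a Riccati inequality. If such a curve has infinite $g$-length at both ends, this inequality forces it to carry a definite amount of the curvature of $g$. Now let $p,q\notin\Om$, where $p$ lies on the boundary of a ball contained in $\Om$. The segment from $q$ to $p$ may miss $\Om$. A logarithmic spiral from $q$ to $p$ can bend as slowly as we like and still wind around $p$ infinitely often, so in a suitable plane it must enter the ball. It then contains an arc in $\Om$ which has infinite length at both ends. Averaging over nearby spirals, we find a definite amount of $L^{\frac n2}$ energy within distance $|p-q|$ of $p$. This cannot happen in a ball of small energy.

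Several ingredients are classical. Deducing global properties of conformal maps from a second order equation along curves goes back to Nehari \cite{Ne}; see Osgood and Stowe \cite{OS} for Riemannian manifolds, and Kobayashi and Wada \cite{KW} for the Schwarzian of a general curve. Lemma \ref{ode} is a variant of Hille's nonoscillation criterion \cite{Hi}. Averaging over curves is the standard way to bound a conformal modulus from below (cf.\ \cite{Va}). From \cite{CL} we keep the idea of playing two omitted points against each other at the scale of their distance, and the use of a nearest point to produce a touching ball. What we add is the family of spirals and the resulting reduction to one variable.

The argument sees only the negative part $A_g^-$ of the Schouten tensor, defined in Section \ref{s:pre}, and it is quantitative. It therefore also gives the following.

\begin{thm}\label{schouten}
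Theorem \ref{main} remains true with $|Ric_g|$ replaced by $A_g^-$. Moreover, if $M$ is closed, then
\[
\#(M\setminus\Om)\leq C(M,g_0)\Big(1+\int_\Om(A_g^-)^{\frac n2}\,dV_g\Big).
\]
\end{thm}

Here $A_g^-$ cannot be replaced by the negative part of the Ricci tensor, by an example in \cite[Section 3.1]{MQ}. The paper \cite{CL} also contains a variant of Theorem \ref{main} for the $Q$-curvature in dimension four, which we do not treat.

Section \ref{s:pre} contains the differential inequality for $\phi$ and a lemma in one variable. In Section \ref{s:gap} we prove the lower bound for the energy, and in Section \ref{s:proof} we deduce Theorems \ref{main} and \ref{schouten}.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
As usual, $M$ is connected and has no boundary, metrics are smooth, and a domain is a nonempty connected open set. We always assume $n\geq3$. In a coordinate chart, $|\cdot|$, $D$, $dx$ and the open balls $B_r(x)$ are Euclidean, and $B_r=B_r(0)$.

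The Schouten tensor of $g$ is
\[
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
We let $A_g^-$ be the smallest nonnegative function with $A_g\geq-A_g^-g$. It is continuous, and
\begin{equation}\label{A-Ric}
A_g^-\leq C(n)|Ric_g|.
\end{equation}
For $g=e^{2\phi}g_0$ one has (cf.\ \cite[Theorem 1.159]{Be})
\[
Ric_g=Ric_{g_0}-(n-2)(\nabla^2_{g_0}\phi-d\phi\otimes d\phi)
-\big(\Delta_{g_0}\phi+(n-2)|d\phi|_{g_0}^2\big)g_0,
\]
where $\Delta_{g_0}=\operatorname{tr}_{g_0}\nabla^2_{g_0}$. Together with its trace, this gives
\begin{equation}\label{law}
\nabla^2_{g_0}\phi=d\phi\otimes d\phi-\tfrac12|d\phi|_{g_0}^2\,g_0+A_{g_0}-A_g.
\end{equation}

\subsection{The conformal factor in coordinates}
Call a coordinate ball $B_{r_0}$ \emph{admissible} if $\frac12g_{euc}\leq g_0\leq2g_{euc}$ on it, and the Christoffel symbols $\Gamma_{ij}^k$ of $g_0$ and the tensor $A_{g_0}$ are bounded on it. Every point of $M$ is the center of an admissible ball.

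\begin{lem}\label{coord}
Let $B_{r_0}$ be admissible, and let $g=e^{2\phi}g_0$ on $\Om$. There are constants $C_0,C_1>0$, depending only on $g_0$ and the ball, such that the function
\[
F=C_0(1+e^{2\phi}A_g^-)\ \text{ on }B_{r_0}\cap\Om,\qquad F=0\ \text{ on }B_{r_0}\setminus\Om
\]
satisfies
\begin{equation}\label{hess}
D^2\phi(\xi,\xi)\leq(D\phi\cdot\xi)^2+\big(F-\tfrac1{16}|D\phi|^2\big)|\xi|^2
\end{equation}
on $B_{r_0}\cap\Om$ for all $\xi\in\R^n$, and
\begin{equation}\label{energy}
\int_{B_{r_0}}F^{\frac n2}\,dx\leq C_1\Big(1+\int_\Om(A_g^-)^{\frac n2}\,dV_g\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $D^2\phi(\xi,\xi)=\nabla^2_{g_0}\phi(\xi,\xi)+\Gamma_{ij}^k\xi^i\xi^j\partial_k\phi$. So \eqref{law} gives
\[
D^2\phi(\xi,\xi)\leq(D\phi\cdot\xi)^2+\big(-\tfrac18|D\phi|^2+C|D\phi|+C+2e^{2\phi}A_g^-\big)|\xi|^2.
\]
Since $C|D\phi|\leq\frac1{16}|D\phi|^2+4C^2$, we get \eqref{hess}. The bound \eqref{energy} follows from $e^{n\phi}dV_{g_0}=dV_g$.
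\end{proof}

\subsection{A Riccati inequality}
Let $(a,b)$ be a bounded interval with midpoint $m$, and put $d(t)=\min\{t-a,b-t\}$.

\begin{lem}\label{ode}
Let $W\geq0$ be continuous on $(a,b)$, and suppose that $\psi\in C^2(a,b)$ satisfies
\[
\psi''\leq(\psi')^2+\frac1{8d^2}+W,\qquad\int_a^me^\psi\,dt=\int_m^be^\psi\,dt=\infty.
\]
Then $\int_a^bW^{\frac n2}d^{\,n-1}\,dt\geq8^{-\frac n2}$.
\end{lem}

\begin{proof}
Suppose not. After reflecting the interval if necessary, we have $\psi'(m)\leq0$. For $t\in[m,b)$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_m^tW\,ds\leq\frac18\Big(\int_m^t(b-s)^{-\frac{2(n-1)}{n-2}}\,ds\Big)^{\frac{n-2}n}\leq\frac1{8(b-t)}.
\end{equation}

We claim that $\psi'(t)<\frac1{2(b-t)}$ on $[m,b)$. Otherwise, let $t_1>m$ be the first point of equality, and let $t_0$ be the last zero of $\psi'$ in $[m,t_1)$. Then $0\leq\psi'(t)\leq\frac1{2(b-t)}$ on $[t_0,t_1]$, and \eqref{holder} yields the contradiction
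\[
\frac1{2(b-t_1)}=\int_{t_0}^{t_1}\psi''\,dt
\leq\Big(\frac14+\frac18\Big)\int_{t_0}^{t_1}\frac{dt}{(b-t)^2}+\frac1{8(b-t_1)}<\frac1{2(b-t_1)}.
\]
Integrating the claim, we get $e^{\psi(t)}\leq C(b-t)^{-1/2}$ on $[m,b)$. This contradicts $\int_m^be^\psi\,dt=\infty$.
\end{proof}

\section{The energy between two omitted points}\label{s:gap}

In this section $g=e^{2\phi}g_0$ is complete on $\Om$, and $B_{r_0}$ and $F$ are as in Lemma \ref{coord}.

\begin{prop}\label{gap}
There is $\ep_n>0$, depending only on $n$, with the following property. Let $p,q\in B_{r_0}\setminus\Om$, with $r=|p-q|>0$ and $\overline{B_r(p)}\subset B_{r_0}$. If $p$ lies on the boundary of a ball contained in $B_{r_0}\cap\Om$, then
\[
\int_{B_r(p)}F^{\frac n2}\,dx\geq\ep_n.
\]
\end{prop}

\begin{proof}
For $T\in O(n)$, passing to $\phi(p+rTx)$ and $r^2F(p+rTx)$ preserves both \eqref{hess} and the integral to be estimated, and $g$-length remains comparable to $\int e^\phi|dx|$. We may thus assume that $p=0$, $q=e_1$ and $B_s(s\nu)\subset\Om$, where $0<s<1$ and $\nu$ is a unit vector in the plane spanned by $e_1$ and $e_2$. Identify this plane with $\mathbb C$, so that $q=1$.

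\medskip
\noindent\emph{Step 1: A family of spirals which meet $\Om$.}
Put $\de=\frac1{100}$. For $v\in B_\de\subset\R^n$ and $0<t\leq1$, define
\[
\sigma(t)=te^{i\de\log t},\qquad\rho(t)=t(1-t),\qquad\ga_v(t)=\sigma(t)+\rho(t)v.
\]
With $\ga_v(0)=0$, this is a continuous curve in $\overline{B_1}$ from $p$ to $q$. Since
\[
\ga_v'=(1+i\de)e^{i\de\log t}+(1-2t)v,\qquad
\ga_v''=\frac{i\de(1+i\de)}t\,e^{i\de\log t}-2v,
\]
we have
\begin{equation}\label{bend}
\frac12\leq|\ga_v'|\leq2,\qquad|\ga_v''|\leq\frac{4\de}t.
\end{equation}
As $\de\log t\to-\infty$ when $t\to0$, there is $t_*\in(0,s)$ with $\sigma(t_*)=t_*\nu$. Then for every $v\in B_\de$,
\[
\ga_v(t_*)\in B_{t_*}(t_*\nu)\subset B_s(s\nu)\subset\Om.
\]

\medskip
\noindent\emph{Step 2: A lower bound on each spiral.}
Fix $v$, let $(a,b)$ be the component of $\ga_v^{-1}(\Om)$ containing $t_*$, and put $\psi=\phi\circ\ga_v$ on $(a,b)$. Neither $\ga_v(a)$ nor $\ga_v(b)$ belongs to $\Om$. By completeness, both halves of this arc have infinite $g$-length, so $e^\psi$ has infinite integral over both halves of $(a,b)$. By \eqref{hess} and \eqref{bend},
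\begin{align*}
\psi''&=D^2\phi(\ga_v',\ga_v')+D\phi\cdot\ga_v''\\
&\leq(\psi')^2+4F(\ga_v)-\frac1{64}|D\phi|^2+\frac{4\de}t|D\phi|\\
&\leq(\psi')^2+4F(\ga_v)+\frac{256\,\de^2}{t^2}.
\end{align*}
Note that $256\,\de^2<\frac18$, and that $d(t)\leq\min\{t,1-t\}\leq2\rho(t)$ because $(a,b)\subset(0,1)$. Hence Lemma \ref{ode} applies with $W=4F\circ\ga_v$, and gives
\begin{equation}\label{each}
\int_0^1F^{\frac n2}(\ga_v(t))\,\rho(t)^{n-1}\,dt\geq c_n:=2^{1-n}\,32^{-\frac n2}.
\end{equation}

\medskip
\noindent\emph{Step 3: Averaging.}
Integrate \eqref{each} over $v\in B_\de$. For fixed $t$, substitute $x=\sigma(t)+\rho(t)v$, so that $dx=\rho(t)^n\,dv$. By Fubini's theorem,
\[
c_n|B_\de|\leq\int_{B_1}F^{\frac n2}(x)\Big(\int_{I_x}\frac{dt}{\rho(t)}\Big)dx,
\]
where $I_x=\{t\in(0,1):|x-\sigma(t)|<\de\rho(t)\}$. Since $|\sigma(t)|=t$, every $t\in I_x$ satisfies $\big||x|-t\big|<\frac12\min\{t,1-t\}$. Therefore
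\[
\tfrac23|x|<t<2|x|\qquad\text{and}\qquad\tfrac23(1-|x|)<1-t<2(1-|x|),
\]
and so
\[
\int_{I_x}\frac{dt}{\rho(t)}=\int_{I_x}\frac{dt}t+\int_{I_x}\frac{dt}{1-t}\leq2\log3.
\]
The proposition follows with $\ep_n=c_n|B_\de|/(2\log3)$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take any point of $\partial\Om$ as the center $0$ of an admissible ball $B_{r_0}$. By \eqref{A-Ric} and \eqref{energy}, $F^{\frac n2}$ is integrable, so there is $\tau\in(0,r_0/3)$ with
\begin{equation}\label{small}
\int_{B_{3\tau}}F^{\frac n2}\,dx<\ep_n.
\end{equation}
Pick $z\in B_{\tau/2}\cap\Om$, and let $p$ be a point of the compact set $\overline{B_{3\tau}}\setminus\Om$ nearest to $z$. This set contains $0$, so $0<|z-p|\leq|z|<\tau/2$. Thus $p\in B_\tau$, and $p$ lies on the boundary of the ball $B_{|z-p|}(z)\subset B_\tau\cap\Om$.

If $B_\tau\setminus\Om$ contained a point $q\neq p$, then $\overline{B_{|p-q|}(p)}\subset B_{3\tau}$, and Proposition \ref{gap} would contradict \eqref{small}. Hence $B_\tau\setminus\Om$ is a single point, which must be $0$.

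We have shown that every point of $\partial\Om$ has a punctured neighborhood contained in $\Om$. In particular $\overline\Om$ is open, so $\overline\Om=M$ by connectedness. Therefore $M\setminus\Om=\partial\Om$ is closed and discrete, and it is finite if $M$ is compact.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{schouten}]
The preceding proof used the curvature hypothesis only to make the right side of \eqref{energy} finite. This gives the first assertion.

Now let $M$ be closed and $A_g^-\in L^{\frac n2}(\Om,g)$. Choose finitely many admissible balls $B_{r_0}$ such that the balls $B_{r_0/3}$ cover $M$. In one of them, write $B_{r_0/3}\setminus\Om=\{p_1,\dots,p_N\}$. It suffices to bound $N$, and we may assume $N\geq2$. Put $r_i=\min_{j\neq i}|p_i-p_j|$. Each $p_i$ is isolated in $M\setminus\Om$, so Proposition \ref{gap} applies to $B_{r_i}(p_i)$.

If $x\in\Om$ lies in both $B_{r_i}(p_i)$ and $B_{r_j}(p_j)$ with $i\neq j$, then $|x-p_i|$ and $|x-p_j|$ are less than $|p_i-p_j|$. So the angle between $p_i-x$ and $p_j-x$ exceeds $\pi/3$. Consequently $x$ lies in at most $C(n)$ of these balls, and
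\[
N\ep_n\leq\sum_{i=1}^N\int_{B_{r_i}(p_i)}F^{\frac n2}\,dx\leq C(n)\int_{B_{r_0}}F^{\frac n2}\,dx.
\]
Now \eqref{energy} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Ca} G. Carron, \emph{Euclidean volume growth for complete Riemannian manifolds}, Milan J. Math. \textbf{88} (2020), 455--478.

\bibitem{CH} G. Carron and M. Herzlich, \emph{The Huber theorem for non-compact conformally flat manifolds}, Comment. Math. Helv. \textbf{77} (2002), 192--220.

\bibitem{CQY} S.-Y. A. Chang, J. Qing and P. C. Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. \textbf{142} (2000), 65--93.

\bibitem{CL} B. Chen and Y. Li, \emph{Huber's theorem for manifolds with $L^{\frac n2}$ integrable Ricci curvatures}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5907--5922; arXiv:2111.07120.

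\bibitem{Hi} E. Hille, \emph{Non-oscillation theorems}, Trans. Amer. Math. Soc. \textbf{64} (1948), 234--252.

\bibitem{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem{KW} O. Kobayashi and M. Wada, \emph{Circular geometry and the Schwarzian}, Far East J. Math. Sci., Special Volume (2000), Part III, 335--363.

\bibitem{LM} P. Laurain and D. Martino, \emph{Huber theorem revisited in dimensions 2 and 4}, arXiv:2502.05541.

\bibitem{MQ} S. Ma and J. Qing, \emph{On Huber's type theorems in general dimensions}, arXiv:2012.01621.

\bibitem{Ne} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

\bibitem{OS} B. Osgood and D. Stowe, \emph{A generalization of Nehari's univalence criterion}, Comment. Math. Helv. \textbf{65} (1990), 234--242.

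\bibitem{Ta} L. Tang, \emph{Critical curvature integrability and the Gauss--Bonnet--Chern formula for complete conformal metrics}, arXiv:2612.46001.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
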